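\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\Rm{\mathbb R}\def\Tm{\mathbb T}\def\Zm{\mathbb Z}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cG{\mathcal G}
\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cN{\mathcal N}
\def\cU{\mathcal U}
\def\la{\langle}\def\ra{\rangle}\def\lx{\lessapprox}
\allowdisplaybreaks\numberwithin{equation}{section}

\title[The Sharp Order of Dispersion for Critical SQG]
{The Sharp Order of Dispersion for Global Regularity of the Critical
Surface Quasi-Geostrophic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the critically dissipative surface quasi-geostrophic
equation on the torus is globally regular for every dispersion of order
less than one, and for small dispersion of order one. The order is
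sharp: we construct a dispersion of order one for which a smooth
solution blows up in finite time. The same construction shows that the
exponent of the dissipation cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the surface quasi-geostrophic (SQG)
equation with a general dispersive term,
\begin{equation}\label{sqg}
\theta_t=u\cdot\nabla\theta-\Lambda^\gamma\theta+ip(D)\theta,
\qquad \theta|_{t=0}=\theta_0,
\end{equation}
on $\Tm^2=(\Rm/2\pi\Zm)^2$. Here $\theta$ is real,
$\Lambda=(-\Delta)^{1/2}$ and
$u=\nabla^\perp\Lambda^{-1}\theta=(-R_2\theta,R_1\theta)$. The critical
case is $\gamma=1$. We call $p$ a dispersion of order $\beta$, and write
$p\in S^\beta$, if $p$ is smooth, real and odd on $\Rm^2$ and
$|\partial^\alpha p(\xi)|\le C_\alpha(1+|\xi|)^{\beta-|\alpha|}$ for
all $\alpha$. The term $ip(D)\theta$ is then real and drops out of every
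$H^s$ energy identity. An ambient buoyancy gradient produces the term
$Au_2$ \cite{HPGS}. It has order zero, with $p=A\xi_1/|\xi|$ away from
the origin.

For $p=0$, global regularity in the critical case is due to Kiselev,
Nazarov and Volberg \cite{KNV} and to Caffarelli and Vasseur \cite{CV}.
External forces are treated in \cite{FPV,CTV}, and logarithmically
weaker dissipation in \cite{DKSV}. Kiselev and Nazarov \cite{KN} proved
global regularity for $\gamma=1$ with the term $Au_2$. The later work on
the dispersive equation known to us keeps this term and makes $A$ large.
It gives global solutions on $\Rm^2$ for $\gamma<1$ when $A$ is large
depending on the data \cite{CMX,Fu}, and describes the limit
$A\to\infty$ \cite{KSY}. Here we determine the orders of dispersion for
which the theorem of \cite{KN} is true. Our results are

\begin{theorem}\label{reg}
Let $\gamma=1$. There is an absolute constant $c_0>0$ such that if
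$p\in S^1$ and
\begin{equation}\label{small}
\limsup_{|\xi|\to\infty}\ \max_{|\alpha|\le4}\
|\xi|^{|\alpha|-1}|\partial^\alpha p(\xi)|<c_0,
\end{equation}
then for every $\theta_0\in C^\infty(\Tm^2)$ equation \eqref{sqg} has a
unique global smooth solution, and
$\sup_t\|\nabla\theta\|_{\infty}<\infty$. In particular, this holds for
every $p\in S^\beta$ with $\beta<1$, whatever its size.
\end{theorem}

\begin{theorem}\label{blow}
There is $\gamma_0<1$ such that for each $\gamma\in[\gamma_0,1]$ one can
find $p\in S^\gamma$ and $\theta_0\in C^\infty(\Tm^2)$ for which the
smooth solution of \eqref{sqg} has a finite life span $T_*$, and
$\limsup_{t\to T_*}(T_*-t)\|\nabla\theta(t)\|_{\infty}>0$.
\end{theorem}

Thus \emph{the critical equation is globally regular for all dispersions
of order $\beta$ if and only if $\beta<1$.} Moreover, the last assertion
of Theorem~\ref{reg} is false for every $\gamma\in[\gamma_0,1)$.

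\smallskip
\noindent\it Remarks. \rm 1. Theorem~\ref{reg} is a short extension of
the method of \cite{KNV,KN}. Most of the work goes into
Theorem~\ref{blow}.\\
2. The symbol in Theorem~\ref{blow} is built for the purpose. We make no
claim about $\gamma<1$ with $p=0$ or with the term $Au_2$, and we do not
find the best constant in \eqref{small}.\\
3. Our solution repeatedly makes a smaller copy of itself after a delay.
This strategy is Tao's \cite{Tao}; see \cite{Mi,CDP} for other cascade
models. Those works modify the nonlinearity. Here it is unchanged, and
there is no force.\\
4. The delay comes from the dispersion. A rapidly oscillating
coefficient acts, on average, as a memory kernel. This was observed by
Tartar \cite{Tar}, and is related to the conservative extensions of
passive systems in \cite{FS}. We choose a kernel which absorbs a wave and
returns it later at another place, much as in a plasma echo \cite{GOM}.

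\section{The Proof of Regularity}

We begin by showing that, at a maximum, half of the dissipation controls
the high frequency part of the dispersion.

\begin{lemma}\label{max}
If $c_0$ is small and \eqref{small} holds, then $p=p_0+p_1$ with real odd
$p_0\in C_c^\infty$, and $|p_1(D)f(x)|\le\frac12\Lambda f(x)$ whenever a
smooth real periodic $f$ attains its maximum at $x$.
\end{lemma}
\begin{proof}
Remove a large disc from $p$ by a smooth radial cutoff. What remains,
$p_1$, satisfies $|\partial^\alpha p_1|\le Cc_0|\xi|^{1-|\alpha|}$ for
$|\alpha|\le4$. The kernels $k_j$ of the dyadic pieces of $ip_1$ have
mean zero, and $|k_j(y)|\le Cc_02^{3j}(1+2^j|y|)^{-4}$. Hence
$\sum_j|k_j(y)|\le(4\pi)^{-1}|y|^{-3}$ for small $c_0$, and
\[
|p_1(D)f(x)|\le\sum_j\int_{\Rm^2}|k_j(y)|\,(f(x)-f(x-y))\,dy
\le\tfrac12\Lambda f(x).\qedhere
\]
\end{proof}

We use the following facts from \cite{KNV}, in the form given in
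\cite[Lemmas 2.3--2.5]{KN}. There are an unbounded increasing concave
modulus $\omega$, with $\omega'(0)=1$ and $\omega''(0+)=-\infty$, and a
function $\Omega\ge c\,\omega$, with two properties. Write
$\omega_B(r)=\omega(Br)$ and $\Omega_B(r)=\Omega(Br)$. First, a smooth
periodic $f$ depending smoothly on time can lose the modulus $\omega_B$
only through an equality $f(y)-f(z)=\omega_B(r)$ with $r=|y-z|>0$.
Second, if $f$ has the modulus $\omega_B$ and this equality holds, then
with $u=\nabla^\perp\Lambda^{-1}f$ and the left derivative $\omega_B'$,
\begin{equation}\label{knv}
|u\cdot\nabla f(y)-u\cdot\nabla f(z)|\le\omega_B'(r)\Omega_B(r),\qquad
\Lambda f(y)-\Lambda f(z)\ge2\omega_B'(r)\Omega_B(r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{reg}]
Local existence, uniqueness, and continuation while
$\|\nabla\theta\|_\infty$ is bounded follow from the same energy
estimates as for $p=0$. The mean $\bar\theta$ is conserved and
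$\|\theta-\bar\theta\|_2\le Ce^{-t}$. Therefore
$\|p_0(D)\theta\|_{C^1}\le Ce^{-t}$, where constants may depend on $p$
and $\theta_0$. Lemma~\ref{max}, applied to $\pm\theta$, now gives
$\|\theta\|_\infty\le C$.

Take $B$ so large that $2\theta_0$ obeys $\omega_B$ strictly, and
consider the first time at which $2\theta(y)-2\theta(z)=\omega_B(r)$
with $r=|y-z|>0$. Since $\omega$ is unbounded, $Br\le r_0$ with $r_0$
independent of $B$. Concavity then gives
$\omega_B'(r)\Omega_B(r)\ge cB^2r$. The function
$\theta(\cdot+y-z)-\theta$ has its maximum at $z$. By Lemma~\ref{max}
and \eqref{knv} for $f=2\theta$,
\[
\partial_t(\theta(y)-\theta(z))\le
\bigl(\tfrac14-\tfrac12\bigr)\omega_B'(r)\Omega_B(r)+Cr
\le(C-cB^2/4)r .
\]
For large $B$ this is negative, which is impossible at a first contact.
So $\|\nabla\theta\|_\infty\le B/2$.
\end{proof}

\section{The Proof of Blow Up}

We identify $\Rm^2$ with $\mathbb C$. The spectrum of a function is the
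support of its spatial Fourier transform, and
$\la\cdot\ra=(1+|\cdot|^2)^{1/2}$. Put
$u[f]=\nabla^\perp\Lambda^{-1}f$, $\cB(f,g)=u[f]\cdot\nabla g$ and
$\cB_s(f,g)=\cB(f,g)+\cB(g,f)$. Then
\begin{equation}\label{sym}
\cB_s(e^{il\cdot x},e^{il'\cdot x})=
-(l^\perp\cdot l')\,(|l|^{-1}-|l'|^{-1})\,e^{i(l+l')\cdot x}.
\end{equation}
We first build one step of a cascade in a damped model with finitely
many modes. Then we find a symbol which imitates this model, and finally
we correct the errors.

Let $N$ be a large prime, and let $z=iN^{1/8}(1+o(1))$ be a root of
$z^8=z^7+N$. This polynomial is irreducible, because its constant term
is prime and all its roots lie outside the closed unit disc. Set
$\lambda=|z|$, $L=-\operatorname{Im}z^7=\lambda^7(1+o(1))$ and
$l_j=z^7+j$, so that $l_N=z^8$. Define
\[
\cA=\{\pm1,\pm l_0,\dots,\pm l_N\}\ \subset\
\Sigma=\{\pm z^nl_j:\ n\in\Zm,\ 0\le j<N\}.
\]

\begin{lemma}\label{lat}
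Each point of $\Sigma$ has only one such representation, and
$(\cA+\cA)\cap\Sigma\subset\cA$.
\end{lemma}
\begin{proof}
Suppose $z^nl_j=mz^7+m'$, with $0\le j<N$ and integers $|m|\le2$,
$|m'|\le2N$. It suffices to show that either $n=0$, or $j=0$ and
$n\in\{1,-7\}$. Comparing moduli gives $-1\le n\le1$ if $m\ne0$, and
$-8\le n\le1$ if $m=0$. Now compare coefficients in the basis
$1,z,\dots,z^7$. For $n=1$ the left side is $z^7+jz+N$, so $j=0$. For
$n<0$ we have $z^7+j=z^{-n}(mz^7+m')$. If $m\ne0$ or $n=-8$, this forces
$j=N$, which is excluded. Otherwise it forces $n=-7$ and $j=0$.
\end{proof}

Define damping rates on $\Sigma$ by $\nu(\pm z^n)=\lambda^n$ and
$\nu(\pm z^nl_j)=\lambda^{n-1}$ for $0<j<N$. Consider arrays
$X=(X_l)_{l\in\cA}$ with $X_{-l}=\overline{X_l}$. For $l\in\cA$ let
$\cN_l(X)$ be the coefficient of $e^{il\cdot x}$ in $\cB(f,f)$, where
$f=\sum X_le^{il\cdot x}$. Write $a=X_1$, $b_j=X_{l_j}$,
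$b_{-1}=b_{N+1}=0$ and $\sigma_j=1-1/|l_j|$. By \eqref{sym},
\[
\cN_{l_j}=L(a\sigma_{j-1}b_{j-1}-\bar a\sigma_{j+1}b_{j+1}),\qquad
\cN_1=L\sum_{j=0}^{N-1}(\sigma_{j+1}-\sigma_j)b_{j+1}\bar b_j .
\]
In particular $|\cN_1|\le L^{-1}|b|^2$. An \emph{input} is an array $G$
which vanishes except at $\pm1$ and $\pm z^7$. Our model is
\begin{equation}\label{ode}
(\partial_t+\nu)(X-G)=\cN(X),\qquad X\to0\ \text{ as }t\to-\infty,
\end{equation}
where $X$ and $G$ also depend on a parameter $y\in\Rm^2$. The next lemma
says that the output at $z^8$ can dominate rescaled copies of both
components of the input. Fourier transforms in it are taken in $(t,y)$,
with dual variables $(\omega,\eta)$.

\begin{lemma}\label{gain}
If $N$ is large, there is an input $G^*$ with
$\widehat{G^*}\in C_c^\infty(\Rm^3)$ and the following properties. The
solution $X^*$ of \eqref{ode} and $\nabla_yX^*$ decay rapidly, and
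$X^*(0,0)\ne0$. If $f^*=\cN_{z^8}(X^*)$ and
$H_r(t,y)=G^*_{z^{8-r}}(\lambda^rt,\bar z^ry)$ for $r\in\{1,8\}$, then
\begin{equation}\label{dom}
|\omega|\le1\quad\text{and}\quad100\lambda^8|\widehat{H_r}|<|\widehat{f^*}|
\qquad\text{on }\operatorname{supp}\widehat{H_r}.
\end{equation}
\end{lemma}
\begin{proof}
Here $c$ and $C$ do not depend on $N$. Take first a constant input with
$|G_1|<3/2$ and $|G_{l_0}|<2\lambda^{-10}$. The field $\cN$ conserves
$\sum|X_l|^2$ and $\sum|X_l|^2/|l|$. By the first of these and Brouwer's
theorem, \eqref{ode} has an equilibrium $X$. Their difference gives
$\sum\sigma_j\nu(l_j)|b_j|^2=\sigma_0\lambda^7
\operatorname{Re}(\bar b_0G_{l_0})$. Hence $|b|\le C\lambda^{-6}$ and
$|a-G_1|\le C\lambda^{-19}$.

Use the inner product
$(X,X')=\operatorname{Re}\sum(1+(\lambda^4-1)/|l|)X_l\overline{X'_l}$,
for which $(X',\cN(X'))=0$ for all $X'$. Polarizing this identity, we
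get for every $\tilde X=(\tilde a,\tilde b)$
\begin{equation}\label{stab}
\begin{split}
|(\tilde X,\cN(X+\tilde X)-\cN(X))|&=|(X,\cN(\tilde X))|\\
&\le C\lambda^{-3}|\tilde b|^2+C\lambda|\tilde a||\tilde b|
\le\tfrac12(\tilde X,\nu\tilde X),
\end{split}
\end{equation}
since $(\tilde X,\nu\tilde X)\ge\lambda^4|\tilde a|^2+\lambda^{-1}|\tilde
b|^2$. So the equilibrium $X^{\rm eq}(G)$ is unique and smooth in $G$.
By uniqueness, multiplying $G_1$ by $e^{i\phi}$ and $G_{l_0}$ by
$e^{i\psi}$ multiplies $b_N$ by $e^{i(N\phi+\psi)}$.

Suppose $|G_1|=1$. For $1\le j\le N$ the equilibrium equations give
\[
|\sigma_{j-1}b_{j-1}|\le|\sigma_{j+1}b_{j+1}|+4L^{-1}\nu(l_j)|\sigma_jb_j|.
\]
As $\prod_{j=1}^N(1+4\nu(l_j)/L)\le C\lambda$, we have
$\max|b_j|\le C\lambda|b_N|$. The equation for $j=0$ then yields
$|b_N|\ge c|G_{l_0}|/\lambda$.

Next let the input depend on $\mathbf y=(t,y)$. The strict triangle
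inequality gives $\lambda^8<N+\lambda^7$. Choose a smooth $0\le\chi\le1$
supported in the unit ball of $\Rm^3$ and equal to one for
$|\mathbf y|\le\lambda^8/(N+\lambda^7)$. For Schwartz $g$,
\[
\bigl|(e^{i\kappa|\mathbf y|^2/2}g)^\wedge\bigr|
=(2\pi/\kappa)^{3/2}\,\bigl|(e^{i\Delta/2\kappa}g)(\cdot/\kappa)\bigr|.
\]
Put $c_\kappa=e^{i\kappa|\mathbf y|^2/2}e^{-i\Delta/2\kappa}\chi$,
$G_1=c_\kappa$ and $G_{l_0}=\lambda^{-10}c_{\lambda^7\kappa}$. The
corresponding $\widehat{H_1}$ and $\widehat{H_8}$ are supported in the
ball of radius $\lambda^8\kappa$. They are bounded by
$C\lambda^{-47/2}\kappa^{-3/2}$ and $C\lambda^{-24}\kappa^{-3/2}$
respectively. On the other hand,
$b_N^{\rm eq}(G)=e^{i(N+\lambda^7)\kappa|\mathbf y|^2/2}g_\kappa$, where
$g_\kappa\to b_N^{\rm eq}(\chi,\lambda^{-10}\chi)$ in the Schwartz space
as $\kappa\to\infty$. The limit has modulus at least $c\lambda^{-11}$
where $\chi=1$. So for large $\kappa$ the Fourier transform of
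$b_N^{\rm eq}(G)$ has modulus at least $c\lambda^{-23}\kappa^{-3/2}$ on
that ball. We have gained a factor $c\lambda^{1/2}$, which exceeds $200$
for large $N$.

Finally put $G^*(t,y)=G(\tau t,y)$ with $\tau$ small. By \eqref{stab},
$X^*-X^{\rm eq}(G^*)=O(\tau\la\tau t,y\ra^{-m})$ for every $m$. This
changes the Fourier transform of $b_N$ by $O(1)$, while the quantities
compared above now have size $1/\tau$. Since
$\widehat{f^*}=(i\omega+\lambda^8)\widehat{b_N}$, we obtain \eqref{dom}.
Also $X_1^*(0,0)$ is close to one. The decay of $\nabla_yX^*$ follows
from the differentiated equation and Gronwall's inequality.
\end{proof}

Fix $N$ and $G^*$. We take a large integer $J$, then a small
$\epsilon$, then a large $T$, and set
\[
M=100J,\quad\mu=T^{-2},\quad\rho=T^{-J},\quad\delta=\rho^{10},\quad
K=\delta^{-J},\quad\gamma_0=1-1/K .
\]
Constants are independent of $T$ and of $\gamma\in[\gamma_0,1]$.
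Constants in exponents are also independent of $J$. We write $f\lx g$ if
$f\le T^Cg$ for large $T$. A quantity is \emph{negligible} if it is at
most $\delta^{-C}K^{-c}$. The number $J$ is so large that $\rho^{1/4}$
beats each factor $T^C$ below, and negligible quantities are less than
$\rho^{100}$. Note that $\log K\lx1$ and $K^{1-\gamma}=1+o(1)$.

Let $0\le\chi_0\le1$ be smooth, radial, supported in the unit disc and
equal to one near zero. Put
$P(\xi)=\sum_{l\in\Sigma}\chi_0((\xi-l)/(T\rho|l|))$. The discs in this
sum are disjoint, and we extend $\nu$ as a constant on each. Define
\[
\cG_0F(t)=\int_{-\infty}^tP(D)e^{-(t-s)\nu(D)}F(s)\,ds,
\]
and let $\cG_0^\cA$ be the part of $\cG_0$ coming from the discs centered
in $\cA$. To an array of \emph{envelopes} $X(t,y)$ we associate the wave
packet $[X]=\sum_lX_l(t,\rho x)e^{il\cdot x}$. Let $E_m$ be the space of
continuous functions with norm $\sup\la t,y\ra^m|f|$. For $m>3$ it is a
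convolution algebra. Fix a disc $\mathcal D$ about zero whose interior
contains the spectra of $G^*$, $H_1$ and $H_8$. Let $\cU$ be the set of
inputs with spectrum in $\mathcal D$, supported in $|t|\le T^{2/3}$,
$T$-Lipschitz in $t$, and satisfying $\|G-G^*\|_{E_M}\le\epsilon$. It is
convex, and it contains a time cutoff of $G^*$.

\begin{lemma}\label{pack}
For $G\in\cU$ there is $\Theta=[X]$ with $\|X-X^*\|_{E_M}\le C\epsilon$
and
\begin{equation}\label{gal}
\Theta=[G]+\cG_0^\cA\cB(\Theta,\Theta).
\end{equation}
Let $f$ be the envelope of $\cB(\Theta,\Theta)$ at $z^8$. There are
Schwartz functions $k_1,k_8$, supported in $|t|\le\sqrt T$ and with
spectrum in $\mathcal D$, such that
\begin{equation}\label{ker}
\|k_r*f-H_r\|_{E_M}\le\frac CT,\quad
|\widehat{k_r}(\omega,\eta)|\le\frac{\lambda^8}{20(\lambda^{16}+\omega^2)},
\quad\sum_{j=0}^2\|\partial_t^jk_r\|_{E_M}\le C.
\end{equation}
For fixed $T$ they form a bounded set of Schwartz functions. Both $X$ and
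$k_r$ depend continuously on $G$ in the norm of $E_{M-1}$.
\end{lemma}
\begin{proof}
For the envelopes, \eqref{gal} is the integral form of \eqref{ode} with
two changes. First, the multipliers in $\cB$ are evaluated at
$l+\rho D_y$ instead of $l$. Cut off to $|\eta|\le CT$, the differences
have norm $O(T\rho)$ on each $E_m$. Second, $\cN_l$ is followed by
$\chi_0(D_y/(T|l|))$. This operator is uniformly bounded on $E_m$ and
changes $\cN_l(X^*)$ by $O(1/T)$.

The linearization at $X^*$ has a uniformly bounded inverse on $E_M$.
Indeed, for a right side of norm one, the weighted supremum $g(t)$ of the
solution at time $t$ satisfies
$g(t)\le1+C\int_{-\infty}^t\la s\ra^{-2}g(s)\,ds$. The contraction
principle gives $X$, and then $\|f-f^*\|_{E_{2M}}\le C\epsilon$.

Choose $\psi\in C_c^\infty$ equal to $1/\widehat{f^*}$ near the supports
of $\widehat{H_1}$ and $\widehat{H_8}$. For small $\epsilon$ the series
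\[
\hat k=\widehat{H_r}/\hat f=\widehat{H_r}\,\psi\sum_{j\ge0}
\bigl(\psi\,(\widehat{f^*}-\hat f)\bigr)^j
\]
defines a function $k$ which is bounded in $E_{2M}$, together with its
first two time derivatives. By \eqref{dom},
$|\hat k|\le(50\lambda^8)^{-1}1_{|\omega|\le1}$. Cut $k$ off smoothly to
$|(t,y)|\le\sqrt T$. Then apply a fixed smooth multiplier in $y$,
supported in $\mathcal D$ and equal to one on the spectrum of $H_r$. The
result $k_r$ differs from $k$ by $O(T^{-M/2})$ in $E_M$, with two time
derivatives. This proves \eqref{ker}. The same estimates, applied to
differences in $E_{M-1}$, give the continuity.
\end{proof}

The $n$th step of the cascade will take place at
\[
t_n=-T\lambda^{-n\gamma},\qquad x_n=K4^{-\lfloor n\log_4\lambda\rfloor}.
\]
To work \emph{in frame $n$} means to replace a function $f$ by $f'$,
where $f(t,x)=\lambda^{n(\gamma-1)}f'(\lambda^{n\gamma}t,\bar z^nx)$.
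Points, velocities, sources and operators are transformed accordingly and
keep their names. This preserves
$\partial_t\theta-\cB(\theta,\theta)+\mu\Lambda^\gamma\theta$ and $P$.
In frame $n$ we have $t_n=-T$ and $K\le|x_n|\le4K$. Packets with index
$n$ are formed in frame $n$ and translated to $(t_n,x_n)$.

Suppose that for each $m\ge-8$ and $r\in\{1,8\}$ we are given a kernel
$k_{m,r}$, either zero or as in Lemma~\ref{pack}. The \emph{echo}
$\cK_{m,r}$ is, in frame $m$, space-time convolution with
$2\rho^2\operatorname{Re}(k_{m,r}(t,\rho x)e^{iz^8\cdot x})$, followed by
translation by $(t_{m+r}-t_m,\,x_{m+r}-x_m)$. Let
$\widehat\cK_{m,r}(t,\xi)$ be the spatial Fourier transform of its
kernel. In frame $m+r$ the echo has wave vectors $\pm z^{8-r}$, so it can
serve as an input for step $m+r$. We now show that a dispersion can
produce both the damping and the echoes.

\begin{lemma}\label{symb}
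There is a real odd $p$, smooth for $\xi\ne0$, with
$|\partial^\alpha p|\le C_{\alpha,T}|\xi|^{\gamma-|\alpha|}$ and the
following property. In each frame $n$, for $0\le t\le2T$ and
$\delta/4\le|\xi|\le T^4$,
\begin{equation}\label{exp}
\begin{gathered}
e^{t(ip(\xi)-\mu|\xi|^\gamma)}=\sum_{j\in\Zm}\sum_{d\in\Gamma_n}
c_{j,d}(t,\xi)\,e^{-id\cdot\xi}\,|\xi|^{ijK},\\
\sum_{j,d}\la j,d/K\ra^{10}\|c_{j,d}(t)\|_{C^{10}}\le\delta^{-C}.
\end{gathered}
\end{equation}
Here $\Gamma_n$ is an additive group with $|x_n+d|\ge KT^{-5}$ for all
$d\in\Gamma_n$. The terms with $j=0$ add up to
\begin{equation}\label{mean}
Pe^{-\nu t}+\sum_{m,r}\widehat\cK_{m,r}(t,\xi)+O(\delta+e^{-t/4\delta}).
\end{equation}
Each value $p(\xi)$ depends continuously on the kernels.
\end{lemma}
\begin{proof}
Set
\begin{gather*}
\Phi(t,\xi)=Pe^{-\nu^\gamma t}+(1-P)e^{-|\xi|^\gamma t/\delta^2}
+\sum_{m,r}\widehat\cK_{m,r}(t,\xi),\\
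\varrho(\omega,\xi)=\frac1\pi\operatorname{Re}\int_0^\infty
e^{-i\omega t+\mu|\xi|^\gamma t}\,\Phi(t,\xi)\,dt .
\end{gather*}
These formulas have the same form in all frames, so we may assume
$|\xi|\sim1$. The first two terms of $\Phi$ contribute a convex
combination of Cauchy densities to $\varrho$. At a given $\xi$ at most
two echoes are present. If they have index $m$, then $P=1$, and in frame
$m$ the Cauchy density has parameter $\lambda^8(1+o(1))$. On the support
of these echoes $e^{\mu|\xi|^\gamma t}-1$ is $O(1/T)$, with its time
derivatives. By \eqref{ker}, they change the density by less than half of
its value. Therefore
$c\delta^2\la\omega\ra^{-2}\le\varrho\le C\delta^{-2}\la\omega\ra^{-2}$.
Fourier inversion gives
\begin{equation}\label{char}
\int e^{i\omega t}\varrho(\omega,\xi)\,d\omega
=e^{\mu|\xi|^\gamma t}\Phi(t,\xi),\qquad t\ge0.
\end{equation}
In particular, $\varrho(\cdot,\xi)$ is a probability density.

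Define $q(\xi,s)$ by $\int_{-\infty}^q\varrho\,d\omega=s$. Let
$\chi_\delta(s)=\chi_\delta(1-s)$ be a standard cutoff supported in
$[\delta,1-\delta]$ and equal to one on $[2\delta,1-2\delta]$. In the
original variables put
\[
p(\xi)=\chi_\delta(s)\,q(\xi,s),\qquad
s=\pi^{-1}\operatorname{dist}(K\log|\xi|+\arg\xi,\ 2\pi\Zm).
\]
This function is smooth because $\chi_\delta$ vanishes near $0$ and $1$.
It is odd because $\varrho(\omega,-\xi)=\varrho(-\omega,\xi)$ and
$s(-\xi)=1-s(\xi)$.

For $m\le m'$ the ratio $x_m/x_{m'}$ is a power of $4$, so it equals $1$
modulo $3$. Thus $x_{m+r}-x_m$ is a bounded integer multiple of
$3x_{m+8}$. Regard $K\log|\xi|$, and on the support of the $m$th echoes
also $3x_{m+8}\cdot\xi$, as independent angles. Then for $|\xi|\sim1$ all
derivatives of $\varrho$ up to order $40$ are at most
$\delta^{-C}\la\omega\ra^{-2}$. Higher derivatives obey such bounds with
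constants depending on $T$ and on the order, but not on the frame. On the
support of $\chi_\delta$ we have $|q|\le C\delta^{-3}$. By implicit
differentiation, the derivatives of $\chi_\delta q$ up to order $40$ are
at most $\delta^{-C}$, and each higher one is bounded uniformly in the
frame. This gives the symbol estimates.

Expanding in Fourier series in the two angles gives \eqref{exp}. We can
take $\Gamma_n=3x_m\Zm$, where $m$ is least with $\lambda^{m-n}\ge2T^4$.
Then $|x_n+d|\ge|x_m|\ge KT^{-5}$. The part with $j=0$ is
$e^{-\mu|\xi|^\gamma t}\int_0^1e^{it\chi_\delta q}\,ds$, which equals
$\Phi+O(\delta)$ by \eqref{char}. Finally,
$e^{-\nu^\gamma t}=e^{-\nu t}+O(\delta)$ in the stated range.
\end{proof}

We turn to the exact solution. We work on the square torus of side $K^J$,
for $-2T\le t<0$ in the original variables. Write $f^\#$ for the
periodization of a function on $\Rm^2$. Let
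$\cL=ip(D)-\mu\Lambda^\gamma$ and
$\cG F=\int_{-\infty}^te^{(t-s)\cL}F\,ds$. Let $\Delta_j$ be smooth
radial Littlewood--Paley projections to $|\xi|\sim\lambda^j$.

The following objects are defined in frame $n$. The time window is
$W_n=\{|t-t_n|\le\sqrt T\}$. The smooth radial cutoff $Q_n$ is zero for
$|\xi|\le\delta$ and one for $|\xi|\ge2\delta$. The points of $\Sigma$
have finitely many moduli up to powers of $\lambda$. Hence there are
$c_1\in(0,1/2)$, independent of $T$, and $\Xi\sim T^3$ such that $P=0$
for $1-c_1\le|\xi|/\Xi\le1+2c_1$. The smooth radial cutoff $\Pi_n$ is one
for $|\xi|\le\Xi$ and zero for $|\xi|\ge(1+c_1)\Xi$. Lastly,
$\chi_n=\chi_*((x-x_n)/\sqrt K)$, where $\chi_*$ is a fixed real Schwartz
function with compact spectrum and $\chi_*(0)=1$.

We look for a fixed point of a map acting on triples
$((G_n)_{n\ge0},(h_n)_{n\ge0},e)$. Here $G_n\in\cU$ is the input of step
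$n$, $e$ is the total error, and $h_n$ is the action of that error on
step $n$. We require $h_n$ to be a real function on $W_n\times\Rm^2$
which, in frame $n$, has spectrum in $|\xi|\le(1+2c_1)\Xi$ and satisfies
\begin{equation}\label{hb}
|h_n|\le\rho^{15/4}\la t-t_n,\rho(x-x_n)\ra^{-M}.
\end{equation}
We require $e$ to be real, periodic and of mean zero. With
$\varphi(t)=(1+|t|/T^5)^{-3}$, it must satisfy for each $j$, in frame $j$,
\begin{equation}\label{eb}
\begin{gathered}
\|\Delta_je\|_2\le\rho^{-2}\varphi,\qquad
\|\Delta_je\|_4\le\rho^{5/2}\varphi,\\
|u[\Delta_je]|\le\rho^5\varphi\quad\text{for }|x|\le K^{3/4}.
\end{gathered}
\end{equation}
All these functions are continuous, except that $e$ may jump at the
endpoints of the $W_n$.

Put $v=u[e]$, $U(t)=v(t,0)$ and $\ell(t)=\log(2+1/|t|)$. In frame $n$
split $v=v^{\rm lo}+v^{\rm mid}+v^{\rm hi}$, where $v^{\rm mid}$ consists
of the blocks $\Delta_jv$ with $K^{-2}\le\lambda^{j-n}\le K^{-1/2}$. Set
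$V_n=v^{\rm mid}+v^{\rm lo}(t,0)-U$, and $V_n=0$ before the initial time.
Summing \eqref{eb} over the blocks and using Bernstein's inequality, we
get in frame $n$
\begin{equation}\label{vb}
\begin{gathered}
|v-U|+|\Pi_nv-U|\lx\rho^{5/2}\ell\,(1+K^{-J}|x|),\\
\|\nabla v^{\rm lo}\|_\infty\le K^{-2},\qquad
\|v^{\rm hi}\|_4\le K^{1/4},\\
\|\widehat{V_n}\|_{\ell^1}\lx\rho^{-2}\ell,\qquad
|V_n|\lx\rho^5\ell\quad\text{for }|x|\le K^{5/4},
\end{gathered}
\end{equation}
where $\widehat{V_n}$ is the sequence of Fourier coefficients.

For $n\ge0$, Lemma~\ref{pack} applied to $G_n$ gives $\Theta_n$ and
$k_{n,r}$. In frame $n$ define $F_n=F_n^0+F_n^1$ and $\vartheta_n$ by
\begin{equation}\label{src}
F_n^0=1_{W_n}\cB(\Theta_n,\Theta_n),\quad
F_n^1=1_{W_n}(\cB_s(\Theta_n,\vartheta_n)+h_n),\quad
\vartheta_n=\cG_0Q_nF_n^1 .
\end{equation}
Because of the gap in the support of $P$, this is a linear ordinary
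differential equation for $\vartheta_n$ in the space of $L^2$ functions
with spectrum in $|\xi|\le(1-c_1)\Xi$.

The indices $-8\le n<0$ only serve to start the cascade. For them we use
one fixed $G\in\cU$. We let $F_n^0$ be the part of
$1_{W_n}\cB(\Theta,\Theta)$ at $\pm z^8$, and take $k_{n,r}=k_r$ if
$n+r\ge0$ and $k_{n,r}=0$ otherwise. We set $G_n$, $\Theta_n$, $F_n^1$
and $\vartheta_n$ equal to zero for these $n$.

Lemma~\ref{symb} now provides $p$. For $\iota=0,1$ let $\zeta_n^\iota$ be
the part of $\cG Q_nF_n^\iota$ coming from the terms with $j\ne0$ in
\eqref{exp}. Put
\begin{gather*}
I_n=\cG(V_n\cdot\nabla\zeta_n^0),\qquad\theta_n=\cG Q_nF_n+I_n,\\
e_n=\theta_n-1_{W_n}\Theta_n+[G_n]-\sum_r\cK_{n,r}F_n .
\end{gather*}
The function $\zeta_n^0$ carries the absorbed energy, spread over a very
large region. The term $I_n$ accounts for its transport by the larger
scales.

\begin{lemma}\label{pieces}
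In frame $n$, the function $e_n$ vanishes for $t<-2T$, has spectrum in
$\delta/2\le|\xi|\le2\Xi$, and satisfies $\|e_n\|_2\lx\rho^{-1}$ and
$\|\la x\ra^5e_n\|_2\le K^C$. Moreover,
\[
e_n=\zeta_n^0+\zeta_n^1+I_n+Y_n+\vartheta_n+Z_n+S_n,
\]
where $\zeta_n^0$ and $\zeta_n^1$ are negligible in $L^\infty$ and
\begin{gather*}
\|\zeta_n^0\|_4\le\delta^{-C}K^{-1/2},\qquad
\|\,|x|\zeta_n^0\|_2\le\delta^{-C}K,\\
\|\zeta_n^1\|_2+\|\vartheta_n\|_2+\|Z_n\|_2+\|\nabla Y_n\|_2\lx\rho^{11/4},\\
\|I_n\|_2+\|\widehat{Y_n}\|_1\lx\rho^4,\qquad\|S_n\|_2\lx\rho^9 .
\end{gather*}
Only $\zeta_n^1$ and $S_n$ have spectrum outside $|\xi|\le\Xi$. The
function $e_n$ is negligible for $|x|\le K^{4/5}$, the sum
$\vartheta_n+Z_n$ is negligible for $|x|\le|x_n|/2$, and $Z_n$ is
negligible for $|x-x_n|\le K^{2/3}$. These bounds persist after applying
$\nabla$, $u[\cdot]$, $\Delta_j$ or $\Pi_m$.
\end{lemma}
\begin{proof}
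Write $\vartheta_n=(PQ_n)^{1/2}g$, where
$g_t+\nu g=(PQ_n)^{1/2}F_n^1$. Since $u[\Theta_n]$ is divergence free,
\[
\tfrac12\partial_t\|g\|_2^2\le\int F_n^1\vartheta_n\le
1_{W_n}\bigl(\|\nabla\Theta_n\|_\infty\|g\|_2^2+\|h_n\|_2\|g\|_2\bigr).
\]
As $\int\|\nabla\Theta_n\|_\infty dt\le C$, this gives
$\|\vartheta_n\|_2\lx\rho^{11/4}$. Consequently
\begin{equation}\label{F1}
\|F_n^1\|_2\lx\rho^{11/4},\qquad
|F_n^1|\lx\rho^{11/4}\la t-t_n,\rho(x-x_n)\ra^{-M}.
\end{equation}
Also $\|F_n^0\|_2\le C\rho^{-1}$. The terms with $j\ne0$ in \eqref{exp}
add up to at most $2$ in modulus. So $\|\zeta_n^0\|_2\lx\rho^{-1}$ and
$\|\zeta_n^1\|_2\lx\rho^{11/4}$.

Next we identify the part with $j=0$. The error in \eqref{mean}
contributes $\lx\delta/\rho=\rho^9$ in $L^2$, and we put it in $S_n$. The
echoes with $m<n$ have delay greater than $2T$, so they do not arrive
before time $0$. Those with $m=n$ have been subtracted in $e_n$. Those
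with $m>n$ annihilate $F_n^0$, whose spectrum lies in
$|\xi|\le3\lambda^8$. They leave $Z_n=\sum_{m>n,r}\cK_{m,r}F_n^1$, which
is bounded by means of \eqref{F1}.

By Lemma~\ref{lat} and \eqref{gal}, for $n\ge0$,
\[
\cG_0Q_nF_n^0=1_{W_n}\Theta_n-[G_n]+Y_n+O_{L^2}(\rho^{10}),
\]
where $Y_n$ is the part with $|\xi|\le CT\rho$. The last term comes from
times outside $W_n$, and is small because $T^{-M/2}=\rho^{50}$. For $n<0$
the left side is exponentially small in $T$ on our time interval, and we
take $Y_n=0$. By \eqref{sym},
$|\widehat{F_n^0}|\le C|\xi|^2\|\Theta_n\|_2^2\lx1$ for
$|\xi|\le CT\rho$. The support of $P$ has area $O((T\rho)^4)$ in this
disc. Hence $\|\widehat{Y_n}\|_1\lx\rho^4$ and
$\|\nabla Y_n\|_2\lx\rho^3$.

The function $e^{ix_n\cdot\xi}\widehat{Q_nF_n^\iota}$ has $C^{10}$ norm
at most $\delta^{-C}$. So $\cG Q_nF_n^\iota$ is a sum of integrals
\[
\int e^{i(x-x_n-d)\cdot\xi}\,|\xi|^{ijK}a_{j,d}(t,\xi)\,d\xi,
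\]
where the $a_{j,d}$ obey the bound in \eqref{exp}. The Hessian of
$\log|\xi|$ has determinant $-|\xi|^{-4}$. Stationary phase on each
dyadic annulus therefore bounds the sum over $j\ne0$ by
$\delta^{-C}K^{-1}$, uniformly in $x$. Interpolation gives the $L^4$
bound. The weighted bounds follow by differentiating in $\xi$. For $j=0$,
one integration by parts gains $|x-x_n-d|^{-1}$, which is negligible if
$|x|\le K^{4/5}$.

The same integration by parts localizes $\vartheta_n$, $\Theta_n$ and
$[G_n]$ at $x_n$, and $\cK_{n,r}F_n$ at $x_{n+r}$. It localizes the terms
of $Z_n$ at points $x_n+d$ with $KT^{-5}\le|d|\le|x_n|/4$. The
multipliers in the last sentence of the lemma do not affect any of these
arguments.

It remains to treat $I_n$. Splitting at $|x|=K^{5/4}$ and using
\eqref{vb}, we get $\|V_n\cdot\nabla\zeta_n^0\|_2\lx\rho^4\ell$. Since
$\ell$ is locally integrable, $\|I_n\|_2\lx\rho^4$. For the pointwise
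bound, expand $V_n$ in waves $e^{i\eta\cdot x}$, where
$|\eta|\le CK^{-1/2}$, and use \eqref{exp} twice. We obtain integrals in
$\xi$ with phases
\[
(x-x_n-d-d')\cdot\xi+K(j+j')\log|\xi|+Kj'(\log|\xi+\eta|-\log|\xi|).
\]
The terms with $|j'|>K^{1/10}$ are negligible by \eqref{exp}. In the
others, the last summand is at most $K^{2/3}$ in $C^{10}$. If $j+j'\ne0$,
stationary phase applies as before. If $j+j'=0$ and $|x|\le K^{4/5}$, the
gradient of the phase is at least $KT^{-5}/2$, because
$d+d'\in\Gamma_n$, and we integrate by parts. Summing in $\eta$ by means
of \eqref{vb} shows that $I_n$ is negligible for $|x|\le K^{4/5}$.
\end{proof}

Periodization changes these bounds negligibly. Indeed, in every frame
$n\ge-8$ and for $1\le s\le\infty$, the $L^s$ norm of $f^\#-f$ on the
central period cell is at most $CK^{-J}\|\la x\ra^3f\|_s$.

Now define
\begin{align*}
\tilde h_n[e]={}&\cB_s(\Theta_n,\Pi_ne-\vartheta_n)
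-u[e](t,0)\cdot\nabla\Theta_n,\\
\mathcal R_n={}&(v-U)\cdot\nabla e_n-V_n\cdot\nabla\zeta_n^0+(1-Q_n)F_n\\
&+1_{W_n}\bigl\{(1-\chi_n)\tilde h_n[e]
+\cB(\Theta_n^\#-\Theta_n,\Theta_n)
+\cB_s(\Theta_n,(1-\Pi_n)e_n^\#)\bigr\}.
\end{align*}
Let $w$ be the mean zero periodic solution, with $w(-2T)=0$, of the
linear equation
\begin{equation}\label{weq}
w_t=\cL w+(v-U)\cdot\nabla w
+\sum_n1_{W_n}\cB_s(\Theta_n^\#,(1-\Pi_n)w)+\sum_n\mathcal R_n^\#,
\end{equation}
understood modulo constants. For $t<0$ the sums are locally finite.

\begin{lemma}\label{wlem}
For every $j$ we have $\|\Delta_jw\|_2\lx\rho^{21/4}\varphi$ in frame $j$.
\end{lemma}
\begin{proof}
We first estimate $\mathcal R_n$ in frame $n$. Its first two terms equal
\[
(v-U)\cdot\nabla(e_n-\zeta_n^0)
+(v^{\rm hi}+v^{\rm lo}-v^{\rm lo}(t,0))\cdot\nabla\zeta_n^0 .
\]
By \eqref{vb} and Lemma~\ref{pieces}, the first summand is
$\lx\rho^{5/2+11/4}\ell$ in $L^2$. The second is at most
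$\delta^{-C}(K^{1/4}K^{-1/2}+K^{-2}K)$, which is negligible. Their sum is
also the divergence of a field of $L^2$ norm $\lx\rho^{-2}\ell$.

The other terms have spectrum in $|\xi|\le CT^3$. The term $(1-Q_n)F_n$
is $O(\rho^{-2})$ in $L^1$, hence $O(\delta\rho^{-2})$ in $L^2$. The
first two terms in braces are negligible in $L^1\cap L^2$; for the first,
use $|1-\chi_n|\le C|x-x_n|/\sqrt K$. The third involves only $\zeta_n^1$
and $S_n$, so it is $\lx\rho^7$ in $L^1\cap L^2$.

At frequencies above $T^4$ only the blocks of $v$ of comparable frequency
contribute. There we use \eqref{eb} and $\|\nabla e_n\|_4\lx\rho^{11/4}$.
Altogether,
\[
\|\Delta_j\mathcal R_n^\#\|_2\lx
\begin{cases}
\ell(t)\min(\rho^{21/4},\rho^{-2}\lambda^{j-n}),&\lambda^{j-n}\le T^4,\\
\rho^{21/4}\lambda^{-(j-n)/2}\varphi(\lambda^{(j-n)\gamma}t),
&\lambda^{j-n}>T^4.
\end{cases}
\]
In the first case $\varphi(\lambda^{(j-n)\gamma}t)\ge c$ on the support
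of $\mathcal R_n$. Passing to frame $j$ multiplies the $L^2$ norm of a
source by $\lambda^{2(j-n)(1-\gamma)}$. We can therefore sum in $n$ and
obtain $\|\Delta_j\sum_n\mathcal R_n^\#\|_2\lx\rho^{21/4}\ell\varphi$ in
frame $j$.

Let $A_*$ be the supremum over $j$ and $t$ of $\|\Delta_jw\|_2/\varphi$,
computed in frame $j$. It is finite for Galerkin approximations on
compact time intervals, and it suffices to bound it uniformly for them.
The paraproduct decomposition gives, in frame $j$,
\[
\Delta_j((v-U)\cdot\nabla w)=
\Bigl(\sum_{k\le j}\Delta_kv-U\Bigr)\cdot\nabla\Delta_jw
+O_{L^2}(\rho^{5/2}A_*\varphi).
\]
Here the low-high terms are commutators, controlled by
$\sum_{k\le j}\|\nabla\Delta_kv\|_\infty\le C\rho^{5/2}$. The high-low
terms use the $L^4$ bound in \eqref{eb} and
$\sum_{k\le j}\|\nabla\Delta_kw\|_4\le CA_*$. The high-high terms are
summed in divergence form, in $L^\infty\times L^2$.

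At each time at most one term with $\Theta_n^\#$ is present in
\eqref{weq}, and it affects only blocks with $\lambda^{j-n}\ge cT^3$. In
such a frame $j$, the gradients of $\Theta_n^\#$ and $u[\Theta_n^\#]$ are
$O(T^{-3})$. Commuting $u[\Theta_n^\#]\cdot\nabla$ with $\Delta_j$ and
$\Pi_n$, and using its skew-symmetry, we find
\[
\partial_t\|\Delta_jw\|_2+c\mu\|\Delta_jw\|_2\le
T^C\rho^{21/4}\ell\varphi+C(\rho^{5/2}+T^{-3})A_*\varphi .
\]
Since $\varphi$ increases on $t<0$ and $\mu=T^{-2}$, integration gives
$A_*\le T^C\rho^{21/4}+CA_*/T$.
\end{proof}

We can now prove the statement from which Theorem~\ref{blow} follows.

\begin{theorem}\label{tech}
For large $T$ and every $\gamma\in[\gamma_0,1]$ there are a symbol $p$ as
in Lemma~\ref{symb}, a locally bounded $U(t)$, and a periodic
$\theta\in C([-2T,0);H^3)$ such that
\begin{equation}\label{mov}
\theta_t=\cL\theta+(u[\theta]-U)\cdot\nabla\theta,\qquad
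\|\nabla\theta(t_n)\|_\infty\ge c\lambda^{n\gamma}\quad(n\ge0).
\end{equation}
\end{theorem}
\begin{proof}
Map a triple $((G_n),(h_n),e)$ to the triple defined by
\[
[G_n']=\cK_{n-1,1}F_{n-1}+\cK_{n-8,8}F_{n-8},\qquad
e'=w+\sum_ne_n^\#,\qquad h_n'=\chi_n\tilde h_n[e'].
\]
We check that the constraints are preserved. By \eqref{ker}, \eqref{F1}
and $1-\gamma\le1/K$, we have $\|G_n'-G^*\|_{E_M}\le C/T$. Also $G_n'$
has spectrum in $\mathcal D$, is supported in $|t|\le C\sqrt T$, and has
a bounded time derivative. So $G_n'\in\cU$.

Only $O(\log K)$ of the $e_n$ contribute to $\Delta_je'$, and
$\varphi\ge c$ in frame $j$ whenever they do. By Lemma~\ref{pieces} and
Bernstein's inequality, their contribution in frame $j$ is $\lx\rho^{-1}$
in $L^2$ and $\lx\rho^{11/4}$ in $L^4$. It is negligible for
$|x|\le K^{3/4}$, since in frame $n$ this disc has radius at most
$CK^{3/4}/\delta\le K^{4/5}$. Together with Lemma~\ref{wlem}, this proves
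\eqref{eb} for $e'$.

To prove \eqref{hb} for $h_n'$, work in frame $n$ with $t\in W_n$. We
claim that
\begin{equation}\label{loc}
|\nabla(\Pi_ne'-\vartheta_n)|+|u[\Pi_ne'-\vartheta_n]-u[e'](t,0)|\lx\rho^4
\quad\text{for }|x-x_n|\le K^{2/3}.
\end{equation}
The blocks with $\lambda^{j-n}<K^{-2}$ contribute $O(1/K)$, by their
gradient bounds. The other blocks contribute $\lx\rho^5$ to
$u[e'](t,0)$. Their contribution at $x$ comes from $w$ and from
$O(\log K)$ functions $e_m$ with $m\le n$. Lemma~\ref{wlem} bounds $w$.
By Lemma~\ref{pieces}, the terms $\zeta_m^0$, $\zeta_m^1$, $I_m$, $Y_m$
and $S_m$ are $\lx\rho^4$ everywhere. The terms $Z_n$, and
$\vartheta_m+Z_m$ for $m<n$, are negligible at $x$. The remaining term
$\Pi_n\vartheta_n=\vartheta_n$ has been subtracted. This proves
\eqref{loc}. For $|x-x_n|>K^{2/3}$ we use \eqref{vb} for $e'$ and the
rapid decay of $\chi_n$. Hence
$|h_n'|\lx\rho^4\la t-t_n,\rho(x-x_n)\ra^{-M}$, which implies \eqref{hb}.
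The condition on the spectrum of $h_n'$ holds by construction.

Give the triples the product topology of locally uniform convergence.
The constraints define a nonempty closed convex set. Each component of
the image is locally equicontinuous, in the case of $e'$ between
consecutive endpoints of the windows. So the image is relatively compact.
The map is also continuous. Indeed, convergence in $\cU$ implies
convergence in $E_{M-1}$, so $\Theta_n$, $k_{n,r}$ and the values of $p$
converge by Lemmas~\ref{pack} and \ref{symb}. The other objects converge
by dominated convergence and uniqueness for the linear equations
\eqref{src} and \eqref{weq}. The Schauder--Tychonoff theorem gives a
fixed point.

At the fixed point the inputs and the echoes cancel in $\sum e_n$. Thus
\[
\theta:=w+\sum_n\theta_n^\#=e+\sum_n1_{W_n}\Theta_n^\# .
\]
By Lemma~\ref{wlem} and \eqref{weq}, $\theta\in C([-2T,0);H^3)$. On
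$W_n$ we have $(1-\Pi_n)e=(1-\Pi_n)(w+e_n^\#)$. Using \eqref{src} and
$h_n=\chi_n\tilde h_n[e]$, we get there
\begin{align*}
(u[\theta]-U)\cdot\nabla\theta={}&(v-U)\cdot\nabla e
+\cB_s(\Theta_n^\#,(1-\Pi_n)(w+e_n^\#))\\
&+\bigl(F_n+(1-\chi_n)\tilde h_n[e]
+\cB(\Theta_n^\#-\Theta_n,\Theta_n)\bigr)^\# .
\end{align*}
Outside the windows only the first term on the right is present. Now add
\eqref{weq} to the periodized identities
$(\partial_t-\cL)\theta_n=Q_nF_n+V_n\cdot\nabla\zeta_n^0$. The result is
the equation in \eqref{mov} modulo constants, and both its sides have
mean zero.

Finally, in frame $n$ the packet $\Theta_n(t_n)$ has spectrum in
$1/2\le|\xi|\le2\lambda^8$. Its supremum is at least $c$, because
$X^*(0,0)\ne0$ and $\epsilon$ is small. The blocks of $e$ at these
frequencies are $O(\rho^{5/2})$. So $\|\nabla\theta(t_n)\|_\infty\ge c$
in frame $n$, which is the inequality in \eqref{mov}.
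\end{proof}

\begin{proof}[Proof of Theorem~\ref{blow}]
The function $\tilde\theta(t,x)=\theta(t,x+\int_{-2T}^tU)$ solves
\eqref{mov} with $U=0$. It is smooth for $t>-2T$, since the $H^s$ energy
estimate gains $\gamma/2$ derivatives at almost every time and can be
iterated. With $\kappa=K^J/2\pi$, the function
$\mu^{-1}\kappa^{\gamma-1}\tilde\theta(\mu^{-1}\kappa^\gamma t-T,\kappa x)$
solves \eqref{sqg} on $\Tm^2$ with the symbol
$\mu^{-1}\kappa^\gamma p(\xi/\kappa)$. Cutting this symbol off inside
$|\xi|<1/2$ puts it in $S^\gamma$ and does not change the equation. The
solution is smooth on $[0,T_*)$, where $T_*=\mu\kappa^{-\gamma}T$. Since
$|t_n|=T\lambda^{-n\gamma}$, the inequality in \eqref{mov} gives the
stated blow up.
\end{proof}

\end{document}
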